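# Irreducible Representations of Restricted Elliptic Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible representations of the restricted elliptic quantum group of type $A_{n-1}$ of Felder and Ren, for every rank, level and elliptic modulus. Up to one-dimensional representations, they are labeled by elements of the dual canonical basis of a product of Grassmannians. We determine the Grothendieck ring and diagonalize the characters of all representations.

## 1 Introduction

The heights of a restricted solid-on-solid (RSOS) model [1, 12] range over a finite alcove. Felder and Ren [6] attached to the model of type $A_{n-1}$ and level $r-n$ a monoidal category $\mathcal M=M(R,\pi)$. Its objects are all the meromorphic solutions of the $RLL$ relations on vector spaces graded by a groupoid $\pi$. They constructed exterior powers of the vector representation and diagonalized their characters [6, Theorem 4.4]. For $n=2$ they recovered the Verlinde algebra from symmetric powers.

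This paper finds all simple objects of $\mathcal M$, the composition factors of their tensor products, and their characters. No periodicity, growth or highest weight condition is imposed on the $L$-operators.

### 1.1 Representations of elliptic quantum groups

Fused RSOS weights go back to [11]. Anić and Felder [2] recently realized restricted quantum groups as graded Hopf algebras, with rigid categories of representations. Their examples are vector and scalar representations and subquotients of tensor products. To our knowledge the simple objects have not been classified, even for $n=2$.

For unrestricted elliptic quantum groups there are classifications by elliptic Drinfeld polynomials [7, 18]. They rely on highest weight vectors. In the restricted case the walls of the alcove cut these vectors off: the weight $m\epsilon_1$ does not occur in $V^{\otimes m}$ for $m>r-n$. We work instead with the points at which the $L$-operator degenerates.

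### 1.2 Grassmannians

The answer involves one copy of the homogeneous coordinate ring of $\mathrm{Gr}(n,r)$ for each point of the curve $\mathbb C/(\mathbb Z+r\tau\mathbb Z)$. Let $\mathcal J$ be the group of one-dimensional representations. Theorem 5.1 gives an isomorphism
$$
K(\mathcal M)\otimes\mathbb C\;\cong\;\mathbb C[\mathcal J]\otimes_{\mathcal P}\bigotimes_{u\in\mathbb C/(\mathbb Z+r\tau\mathbb Z)}\mathbb C[\mathrm{Gr}(n,r)],
$$
where $\mathcal P$ is generated by the Plücker coordinates with cyclically consecutive indices. The simple objects correspond to products of elements of $\mathcal J$ and of the dual canonical basis. Theorem 5.2 extends [6, Theorem 4.4] from exterior powers to every object of $\mathcal M$. We do not study extensions between simple objects, or other Lie types.

Hernandez and Leclerc [9], see also [5], obtained a quotient of $\mathbb C[\mathrm{Gr}(n,r)]$ from a chosen subcategory of modules over a quantum affine algebra at generic $q$. Related algebras govern the functional relations of RSOS transfer matrices [3, 10]. Here the Grassmannians account for the whole category.

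Three tools are adapted from earlier work: the Schur–Weyl functor of Kang, Kashiwara and Kim [14], the socle argument of [15], and the description of cyclotomic induction as a cokernel by Kang and Kashiwara [13]. The descent in Section 3.3 is analogous to the translation functors of [4].

### 1.3 Outline of the paper

Section 2 recalls the category and introduces the quantum determinant. In Section 3 we show that vector and one-dimensional representations generate all simple objects. Section 4 constructs simple objects from quiver Hecke algebras. The classification and the characters are in Section 5. Appendix A computes exterior and symmetric powers.

## 2 The restricted elliptic quantum group

### 2.1 Paths

Fix integers $r>n\ge2$ and $\tau$ with $\operatorname{Im}\tau>0$. Put $k=r-n$, $q=e^{2\pi\mathrm i/r}$ and $\Lambda=r\mathbb Z+r\tau\mathbb Z$. Let $[z]$ be a nonzero multiple of the odd Jacobi theta function $\theta(z/r,\tau)$. Its zeros are simple and form the lattice $\Lambda$. Set
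$$
\mathcal A=\{a\in\mathbb Z^n\mid a_1>\dots>a_n>a_1-r\},\qquad a_0=a_n+r,\qquad |a|=a_1+\dots+a_n .
$$
Let $G$ be the abelian group of permutations of $\mathcal A$ generated by $\delta a=a+(1,\dots,1)$ and $\omega a=(a_0,\dots,a_{n-1})$. Note that $\omega^n=\delta^r$.

The groupoid $\pi$ of [6] has set of objects $A=\mathcal A/\langle\delta\rangle$. A $\pi$-graded vector space is a family of finite-dimensional spaces $W_{ab}=W_{\delta a,\delta b}$, $a,b\in\mathcal A$, with finitely many nonzero members for each $a$. The tensor product is $(W\otimes Z)_{ac}=\bigoplus_bW_{ab}\otimes Z_{bc}$, and the character $\operatorname{ch}_W$ is the matrix $(\dim W_{ab})$.

We view $a$ as a configuration of $n$ particles on $\mathbb Z/r$. An *edge* $a\to a+\epsilon_i$ in $\mathcal A$ moves one particle, and has *residue* $a_i\bmod r$. The graded space $V$ has the edges as a basis. A path is determined by its origin and its word of residues. Consecutive residues $x,y$ are distinct, and can be exchanged if and only if $x-y\ne\pm1$. Paths with the same endpoints are related by such exchanges, see Appendix A.

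Write $e_{xy}$ for a path of length two with a given origin, and set $e_{xy}=0$ if there is no such path. The $R$-matrix of [6, Section 4.2] is
$$
\check R(z)e_{xy}=\frac{[x-y+z][1]}{[x-y][1-z]}\,e_{xy}-\frac{[x-y-1][z]}{[x-y][1-z]}\,e_{yx}.\tag{2.1}
$$
It obeys the Yang–Baxter equation, $\check R(z)\check R(-z)=1$ and $\check R(0)=1$. Its poles are simple and lie in $1+\Lambda$.

### 2.2 The category $\mathcal M$

An object of $\mathcal M$ is a $\pi$-graded space $W$ with a meromorphic, generically invertible graded map $L(z)=L_W(z)\colon V\otimes W\to W\otimes V$ such that
$$
\check R(z-w)^{(23)}L(z)^{(12)}L(w)^{(23)}=L(w)^{(12)}L(z)^{(23)}\check R(z-w)^{(12)}.\tag{2.2}
$$
Morphisms are graded maps intertwining the $L$-operators, and $L_{W\otimes Z}=L_Z^{(23)}L_W^{(12)}$.

Every graded subspace $S$ with $L(z)(V\otimes S)\subset S\otimes V$ is a subobject. Indeed, $\operatorname{ch}_V\operatorname{ch}_S\le\operatorname{ch}_S\operatorname{ch}_V$ entrywise. Pairing with the positive left and right Perron–Frobenius vectors of the strongly connected graph $A$ forces equality.

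Let $V_u$ be the space $V$ with $L$-operator $\bar R(z-u)$, where
$$
\bar R(z)=\frac{[z-1]}{[z]}\check R(z).
$$
The poles of $\bar R$ are simple and lie in $\Lambda$. Relation (2.2) says that $L_W(u)\colon V_u\otimes W\to W\otimes V_u$ is a morphism whenever it is defined.

### 2.3 One-dimensional representations

An element $g\in G$ maps edges to edges and adds a constant $s(g)\in\mathbb Z/r$ to their residues, with $s(\delta)=1$ and $s(\omega)=0$. Hence it preserves (2.1). For a meromorphic function $f\neq0$, let $J_{g,f}$ have component $\mathbb C$ at each pair $(a,ga)$, and let $L(z)$ send an edge $e$ to $f(z)\,ge$.

These objects are simple, and $J_{g,f}\otimes J_{g',f'}\cong J_{gg',ff'}$. Rescaling bases shows that $J_{g,f}\cong\mathbf 1$ exactly when $g=1$ and $f^n=1$. We denote the group of their isomorphism classes by $\mathcal J$.

**Lemma 2.1.** *Let $W$ be supported on the pairs $(a,ga)$. Suppose that all $W_{a,ga}$ are one-dimensional, or that $W$ is simple and $L_W$ is constant. Then $W\in\mathcal J$.*

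*Proof.* The $L$-operator consists of maps $\ell_e(z)\colon W_{a',ga'}\to W_{a,ga}$, one for each edge $e\colon a\to a'$. In the first case the diagonal entries of (2.2) give $\ell_e(z)\ell_{e'}(w)=\ell_e(w)\ell_{e'}(z)$ for consecutive edges. Thus in both cases $\ell_e(z)=f(z)c_e$ with constant isomorphisms $c_e$.

The off-diagonal entries say that the product of the $c_e$ along a path depends only on its endpoints. Any two points of $\mathcal A$ are joined by paths to a common point. So we can identify all $W_{a,ga}$ with one vector space in such a way that $c_e=1$. The translation $\delta$ acts on this space, and an eigenvector spans a subobject. Hence the space is a line. Rescaling the basis at $a$ by $c^{|a|}$, for a suitable constant $c$, gives the claim. ∎

### 2.4 Exterior and symmetric powers

Let $\bigwedge^m_u$ be the quotient of $V_{u+m-1}\otimes\dots\otimes V_u$ by the images of the morphisms $\check R(-1)^{(j,j+1)}$. Let $S^m_u$ be the quotient of $V_u\otimes\dots\otimes V_{u+m-1}$ by the images of $\operatorname{res}_{z=1}\check R(z)^{(j,j+1)}$. We omit $u$ for the underlying graded spaces. The following lemma is proved in Appendix A.

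**Lemma 2.2.** *Let $|b|-|a|=m<r$. The component $(\bigwedge^m)_{ab}$ is nonzero exactly when all $b_i-a_i\in\{0,1\}$. The component $(S^m)_{ab}$ is nonzero exactly when $a_i\le b_i<a_{i-1}$ for all $i$. A nonzero component is spanned by the image of any one path.*

Thus $\bigwedge^m=0$ for $n<m<r$, and $S^m=0$ for $k<m<r$. By Lemma 2.1, $\bigwedge^n_u$ and $S^k_u$ lie in $\mathcal J$, with $g=\delta$ and $g=\omega\delta^{-1}$ respectively. Moreover the products
$$
V\otimes\textstyle\bigwedge^{n-1}\to\bigwedge^n,\quad \bigwedge^{n-1}\otimes V\to\bigwedge^n,\quad V\otimes S^{k-1}\to S^k,\quad S^{k-1}\otimes V\to S^k\tag{2.3}
$$
are perfect pairings. With matching evaluation points they are morphisms.

**Lemma 2.3.** *If $W$ is simple, every nonzero morphism $V_u\otimes W\to W\otimes V_u$ has simple image. In particular $V_u$ is simple.*

*Proof.* Let $S\subset W\otimes V_u$ be a nonzero subobject and $h\colon V\otimes W\to W\otimes V$ a graded map. We claim that
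$$
(h\otimes1)(V\otimes S)\subset S\otimes V\quad\Longrightarrow\quad\operatorname{Im}h\subset S.\tag{2.4}
$$
The first pairing in (2.3) gives a nonzero morphism $S\otimes\bigwedge^{n-1}\to W\otimes\bigwedge^n$. It is onto, since its target is simple. Tensoring the inclusion with $\bigwedge^{n-1}$ and applying the pairing proves (2.4).

Let $\ell$ be the leading Laurent coefficient of $L_W$ at $u$. It is a morphism. The operator $\check R(z-u)^{(23)}L_W(z)^{(12)}$ maps $V\otimes S$ to $S\otimes V$ and has leading coefficient $\ell\otimes1$. By (2.4), $\operatorname{Im}\ell$ lies in every nonzero subobject, so it is simple.

For any morphism $h$, the leading coefficient of the intertwining relation is $(h\otimes1)(1\otimes\ell)=(\ell\otimes1)(1\otimes h)$. Now (2.4) with $S=\operatorname{Im}\ell$ gives $\operatorname{Im}h\subset\operatorname{Im}\ell$. ∎

### 2.5 The quantum determinant

By (2.2), the products $L(z+m-1)^{(12)}\cdots L(z)^{(m,m+1)}$ and $L(z)^{(12)}\cdots L(z+m-1)^{(m,m+1)}$ induce morphisms
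$$
L^\wedge_m(z)\colon\textstyle\bigwedge^m_z\otimes W\to W\otimes\bigwedge^m_z,\qquad L^S_m(z)\colon S^m_z\otimes W\to W\otimes S^m_z .
$$
They are invertible wherever all their factors are.

Fix an isomorphism $\bigwedge^n_0\cong J_{\delta,f}$ and use the same linear map for every $\bigwedge^n_z$. The tautological identification $J_{\delta,f}\otimes W=W\otimes J_{\delta,f}$ turns $L_n^\wedge(z)$ into an endomorphism $D_W(z)$ of $W$. It is compatible with morphisms and tensor products. If $W$ is simple, it is a nonzero scalar function.

**Lemma 2.4.** *Up to nonzero constants, independent of $f$ and $u$,*
$$
D_{J_{g,f}}(z)=f(z)f(z+1)\cdots f(z+n-1),\qquad D_{V_u}(z)=\frac{[z-u-1]}{[z-u]}.
$$
*The first constant is $1$ if $g=1$.*

*Proof.* The first formula is clear. For the second let $u=0$. If $k=1$, then $\bar R(z)=-[z+1]/[z]$ and the product telescopes.

If $k\ge2$, choose $a$ with a particle that has an empty site on each side. Take a path from $a$ that moves every other particle once and then this particle twice. Apply $\bar R(z+n-1)^{(12)}\cdots\bar R(z)^{(n,n+1)}$ to it. The rightmost factor acts by $[z-1]/[z]$. In any other factor, the diagonal term leaves two moves of this particle among the last $n$, so it vanishes in $V\otimes\bigwedge^n$. The off-diagonal entries of $\bar R$ do not depend on $z$. ∎

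## 3 Generation by vector representations

Choose a set $U\subset\mathbb C$ of representatives of $\mathbb C/(\mathbb Z+r\tau\mathbb Z)$, and put
$$
I=\{u+j\mid u\in U,\ 1\le j\le r-1\}.
$$
Then $U\sqcup I$ is a set of representatives of $\mathbb C/\Lambda$.

### 3.1 Quasi-periodicity

Let $\Theta$ multiply an edge of residue $x$ by $q^x$. We call $W$ *quasi-periodic* if
$$
L(z+r)=c_1(z)L(z),\qquad L(z+r\tau)=c_2(z)(1\otimes\Theta)L(z)(\Theta^{-1}\otimes1)\tag{3.1}
$$
for entire, nowhere vanishing scalar *multipliers* $c_1,c_2$. We call $W$ *regular* if in addition $L$ is entire. Multipliers multiply under tensor products and pass to subquotients. By (2.1), those of $V_u$ are equal to $1$.

**Proposition 3.1.** *For every simple $W$, some $J_{1,f}\otimes W$ is regular.*

*Proof.* Let $L'(z)$ be either $L(z+r)$ or $(1\otimes\Theta^{-1})L(z+r\tau)(\Theta\otimes1)$. Since $\bar R$ obeys (3.1), relation (2.2) still holds with $L(z)$ replaced by $L'(z)$ and $L(w)$ unchanged. At $w=z$ it reads
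$$
(L^{-1}L')\otimes1=1\otimes(L'L^{-1})\qquad\text{on }V\otimes W\otimes V.
$$
The left side preserves the last edge and does not depend on it. The right side has the same property for the first edge. Every vertex has incoming and outgoing edges, so both sides equal $1\otimes c(z)\otimes1$ for a graded endomorphism $c(z)$ of $W$.

Substituting $L'=(c\otimes1)L$ into the modified relation gives $(c(z)\otimes1)L(w)=L(w)(1\otimes c(z))$. By Schur's lemma, $c(z)$ is a scalar. By the Weierstrass theorem we can choose $f$ so that $fL$ is entire and nowhere zero. Its multipliers then have neither zeros nor poles. ∎

### 3.2 Nondegenerate $L$-operators

The next proof uses the invertibility of both $\bigwedge^n$ and $S^k$. The latter is special to the restricted models.

**Proposition 3.2.** *Let $W$ be simple and regular. If $L(i)$ is invertible for all $i\in I$, then $W\in\mathcal J$.*

*Proof.* After division by a scalar function we may assume that $L$ is nowhere zero.

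*Step 1: $L$ is invertible everywhere.* It suffices to consider a point $u\in U$. We know that $L(u+j)$ is invertible for all integers $j\not\equiv0\bmod r$.

Let $L(z)^t\colon W\otimes V^\vee\to V^\vee\otimes W$ be the partial transpose of $L(z)$, where $V^\vee$ is the graded dual. By (2.3), $\bigwedge^{n-1}=V^\vee\otimes\bigwedge^n$ and $S^{k-1}=V^\vee\otimes S^k$. Writing $\mu$ for the second pairing in (2.3), the definitions give
$$
(L(z+n-1)^t\otimes1)\,L^\wedge_{n-1}(z)=1\otimes L^\wedge_n(z),\tag{3.2}
$$
$$
(L(z)^t\otimes1)\,L^S_{k-1}(z+1)=1\otimes L^S_k(z),\tag{3.3}
$$
$$
(1\otimes\mu)(L^\wedge_{n-1}(z+1)\otimes1)(1\otimes L(z))=L^\wedge_n(z)(\mu\otimes1).\tag{3.4}
$$
By (3.3), $L(u+j)^t$ is invertible for $1\le j\le n-1$. Since $L(u)\neq0$ and $L^\wedge_{n-1}(u+1-n)$ is invertible, (3.2) gives $D_W(u+1-n)\ne0$.

Suppose that $D_W(u+j)=0$ for some $2-n\le j\le0$. As $L(u+j+n-1)^t$ is invertible, (3.2) gives $L^\wedge_{n-1}(u+j)=0$. Then (3.4) gives $D_W(u+j-1)=0$. Iterating leads to a contradiction, so $D_W(u)\neq0$.

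By (3.4) at $z=u$, the map $\mu\otimes1$ vanishes on $\bigwedge^{n-1}\otimes\operatorname{Ker}L(u)$. Since $\mu$ is perfect, $\operatorname{Ker}L(u)=0$.

*Step 2: $L$ is constant up to a scalar.* The determinant of a nonzero graded component of $L$ is the exponential of an entire function. Rescale $L$ so that this determinant is $1$. Then (3.1) gives $|c_1|=|c_2|=1$. In bases adapted to the edges, the entries of $L$ are bounded, hence constant.

*Step 3: the support of $W$.* Now (3.1) shows that $L$ adds a fixed $s\in\mathbb Z/r$ to the residue of the edge. Let $W_{ab}\ne0$ and let $b\to b'$ have residue $x+s$. Since $L$ is invertible, there is an edge $a\to a'$ of residue $x$, and $W_{a'b'}\cong W_{ab}$.

Apply this along a path from $b$ to $\delta b$. Its word lists each occupied site of $b$ once, with $y+1$ before $y$ whenever both occur. The corresponding path from $a$ therefore moves no particle twice. So the occupied sites of $b$ are those of $a$ shifted by $s$.

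Fixing an integer lift of $s$, we get $b=\delta^s\omega^la$ for a unique $l\in\mathbb Z$. The decomposition of $W$ by $l$ is preserved by $L$, so only one $l$ occurs. Lemma 2.1 applies. ∎

### 3.3 Descent

**Theorem 3.3.** *Every simple object is a subquotient of some $J\otimes V_{i_1}\otimes\dots\otimes V_{i_m}$ with $J\in\mathcal J$ and $i_1,\dots,i_m\in I$.*

*Proof.* We have $V_i\otimes J\cong J\otimes V_i$, so the class of such subquotients is closed under tensor products. By Proposition 3.1 it suffices to treat a regular simple $W$. Then $D_W$ is entire and its divisor is $\Lambda$-periodic.

Give weight $r-j$ to a zero congruent to $u+j$, where $u\in U$ and $1\le j\le r$. We use induction on the total weight of the zeros of $D_W$ modulo $\Lambda$. By Proposition 3.2 we may assume that $L(i)$ is not invertible for some $i=u+j\in I$. Choose a simple subobject $W'\subset\operatorname{Ker}L(i)\subset V_i\otimes W$.

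The $L$-operator $L(z)^{(23)}\bar R(z-i)^{(12)}$ of $V_i\otimes W$ has at most simple poles, lying in $i+\Lambda$. Its residue at $i$ is a multiple of $1\otimes L(i)$, which vanishes on $V\otimes W'$. By quasi-periodicity, $W'$ is regular. By Lemma 2.4, its determinant is obtained by moving one zero of $D_W$ from $i$ to $i+1$. So the theorem holds for $W'$ by induction.

Put $X=\bigwedge^{n-1}_{i+1}$ if $j\le k$, and $X=S^{k-1}_{i-k+1}$ if $j>k$. All evaluation points occurring in $X$ lie in $I$. By (2.3) there is a perfect pairing $X\otimes V_i\to J$ with $J\in\mathcal J$. The induced morphism $X\otimes W'\to J\otimes W$ is nonzero, hence onto. ∎

## 4 Quiver Hecke algebras

### 4.1 Definitions and known results

Each construction in this section involves finitely many $u\in U$ and is compatible with adding more. We therefore take $U$ to be finite here. Joining $i$ to $i+1$ makes $I$ a union of Dynkin diagrams of type $A_{r-1}$.

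Consider the crossed product of $\bigoplus_{\nu\in I^m}\mathbb C(t_1,\dots,t_m)e(\nu)$ with the symmetric group, whose simple reflections $s_j$ permute both $t$ and $\nu$. The quiver Hecke algebra $H_m$ [17, 22] is the subalgebra generated by the $e(\nu)$, the $t_j$, and the elements $T_j$ given by
$$
T_je(\nu)=\begin{cases}(t_j-t_{j+1})^{-1}(s_j-1)e(\nu),&\nu_j=\nu_{j+1},\\ s_j\,(t_j-t_{j+1})e(\nu),&\nu_j=\nu_{j+1}+1,\\ s_je(\nu),&\text{otherwise.}\end{cases}
$$
Modules are finite-dimensional graded right modules, and we ignore grading shifts. We write $\circ$ for the induction product, and $\mathbb C_i$ for the simple $H_1$-modules.

Let $N$ be the product over $u\in U$ of copies of the group of upper unitriangular $r\times r$ matrices. Its Lie algebra has Chevalley generators $E_i$, $i\in I$. Put
$$
B=\bigotimes_{u\in U}\mathbb C[\mathrm{Gr}(n,r)]=\bigoplus_{d=(d_u)}B_d,
$$
where $d_u$ is the degree in the Plücker coordinates $p_{u,K}$, $K\subset\{1,\dots,r\}$, $|K|=n$. The space $B_d$ is an irreducible module over $\bigoplus_u\mathfrak{sl}_r$. We embed it in $\mathbb C[N]$ by sending $p_{u,K}$ to the minor of the $u$-th matrix with rows $1,\dots,n$ and columns $K$.

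Let $\kappa=\sum_\nu t_1^{d(\nu_1)}e(\nu)$, where $d(u+n)=d_u$ and $d(i)=0$ for the other $i\in I$. Set $H^d_m=H_m/H_m\kappa H_m$ and $H_0^d=\mathbb C$. We use the following results.

1. We have $H_{m+1}=\sum_{j=1}^{m+1}(H_m\otimes H_1)T_m\cdots T_j$. Symmetric elements of $\bigoplus_\nu\mathbb C[t_1,\dots,t_m]e(\nu)$ are central in $H_m$ [17].
2. For $m\geq1$, every simple $H_m$-module is a quotient of $\mathbb C_i\circ M'$ and a submodule of $M'\circ\mathbb C_i$, for some $i$ and some simple $M'$. This follows from the self-duality of simple modules [17] and [20, Theorem 2.2].
3. Simple $H_m$-modules have projective dimension at most $m$ [21, Theorem 4.7].
4. The complexified Grothendieck ring of $\bigoplus_mH_m$ is $\mathbb C[N]$. The class of $M$ is the function whose derivative along $E_{\nu_1}\cdots E_{\nu_m}$ at the identity is $\dim Me(\nu)$. The simple classes form the dual canonical basis [17, 22, 24].
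5. The classes of the simple modules over the algebras $H^d_m$, $m\geq0$, form a basis $\mathbf B_d$ of $B_d$. The lowering operator $f_i$ of $B_d$ is induced by the exact functor $F_iM=M\otimes_{H_m}\sum_{\nu_{m+1}=i}e(\nu)H^d_{m+1}$ [13].

The union $\mathbf B$ of the $\mathbf B_d$ is the *dual canonical basis* of $B$. It consists of the tensor products of dual canonical basis elements of the factors, and contains the Plücker coordinates. For $1\le j\le r$, let $p_{u,j}$ be the *frozen* coordinate, with $K=\{j-n+1,\dots,j\}$ modulo $r$.

### 4.2 The functor

Put $\mathcal V_m=\bigoplus_{\nu\in I^m}V^{\otimes m}[[t_1,\dots,t_m]]e(\nu)$ and $u_j=\nu_j+t_j$. After passing to fractions, let $s_j$ act by $\check R(u_j-u_{j+1})^{(j,j+1)}$, followed by the exchange of $(\nu_j,t_j)$ with $(\nu_{j+1},t_{j+1})$. The Yang–Baxter and inversion relations make this an action of the crossed product.

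The $T_j$ preserve $\mathcal V_m$. This is because $\check R(0)=1$, the poles of $\check R$ are simple, and $\nu_j-\nu_{j+1}\in1+\Lambda$ only if $\nu_j=\nu_{j+1}+1$. By the Yang–Baxter equation, the action of $H_m$ commutes with
$$
L_{\mathcal V_m}(z)=\bar R(z-u_m)^{(m,m+1)}\cdots\bar R(z-u_1)^{(12)}.
$$
The $t_j$ act nilpotently on any module $M$, so $\mathcal F(M)=M\otimes_{H_m}\mathcal V_m$ is an object of $\mathcal M$. By construction,
$$
\mathcal F(\mathbb C_i)=V_i,\qquad\mathcal F(M\circ M')\cong\mathcal F(M)\otimes\mathcal F(M').
$$
Since $G$ preserves $\check R$, we also have $J\otimes\mathcal F(M)\cong\mathcal F(M)\otimes J$ for $J\in\mathcal J$.

**Proposition 4.1.** *The functor $\mathcal F$ is exact, and sends each simple module to a simple object or to zero.*

*Proof.* Let $M$ be simple. The elementary symmetric polynomials $z_1,\dots,z_m$ in the $t_j$ are central, annihilate $M$, and form a regular sequence on $\mathcal V_m$. The long exact sequences therefore give a surjection
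$$
\operatorname{Tor}^{H_m}_{m+1}\big(M,\mathcal V_m/(z_1,\dots,z_m)\mathcal V_m\big)\to\operatorname{Tor}^{H_m}_1(M,\mathcal V_m).
$$
The source vanishes by (3). Hence $\mathcal F$ is exact.

By (2), $\mathcal F(M)$ is the image of a morphism $V_i\otimes\mathcal F(M')\to\mathcal F(M')\otimes V_i$. Induction on $m$ and Lemma 2.3 finish the proof. ∎

Let $\vartheta_d(z)=\prod_u[z-u-n]^{d_u}$ and $\mathcal F_d(M)=J_{1,\vartheta_d}\otimes\mathcal F(M)$. Applying $\mathcal F_d$ on $B_d$ defines a ring homomorphism
$$
\Phi\colon B\to K(\mathcal M)\otimes\mathbb C.
$$
For $b=[M]\in\mathbf B_d$ we write $W_b=\mathcal F_d(M)$. By (2), it is a quotient of some $J_{1,\vartheta_d}\otimes V_{\nu_1}\otimes\dots\otimes V_{\nu_m}$. So it is quasi-periodic, with the multipliers of $\vartheta_d$. If $W_b\neq0$, Lemma 2.4 gives
$$
\operatorname{div}D_{W_b}=\sum_{u}\sum_{j=1}^r\deg_{u,j}(b)\,(u+j)\qquad\text{on }\mathbb C/\Lambda,\tag{4.1}
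$$
where $\deg_{u,j}$ is the degree in the $j$-th column of the $u$-th Grassmannian. This divisor determines $d$ and the multiset $\{\nu_1,\dots,\nu_m\}$.

### 4.3 Cyclotomic induction

**Lemma 4.2.** *Let $M$ be a simple $H^d_m$-module and $W=\mathcal F_d(M)$. Then $W$ is regular, and for $i\in I$*
$$
\mathcal F_d(F_iM)\cong\operatorname{Coker}\big(L_W(i+t)\colon(V_{i+t}\otimes W)[[t]]\to(W\otimes V_{i+t})[[t]]\big).
$$

*Proof.* Put $t=t_{m+1}$. Tensoring $M$ over $H_m$ with the part of $\mathcal V_{m+1}$ where $\nu_{m+1}=i$ gives the target space. Its quotient by the image of $H_{m+1}\kappa\mathcal V_{m+1}$ is $\mathcal F_d(F_iM)$.

For $j\ge2$, the product $T_m\cdots T_j$ commutes with $\kappa$, and $M\kappa=0$. By (1), the subspace we divide by is therefore spanned by the elements $\xi\otimes Pv$, where $\xi\in M$, $P=T_m\cdots T_1\kappa$, and $v\in\mathcal V_{m+1}$ has $\nu_1=i$.

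Put $T'_j=T_j+(t_j-t_{j+1})^{-1}\sum_{\nu_j=\nu_{j+1}}e(\nu)$ and $P'=T_m'\cdots T'_1\kappa$. In each of the three cases defining $T_j$, the operator $T'_j$ is $\bar R(u_j-u_{j+1})^{(j,j+1)}$ times an invertible power series in $t_j-t_{j+1}$, followed by the exchange of variables. Also $\kappa$ is $\vartheta_d(u_1)$ times a unit. After renaming variables we obtain
$$
P'=\varepsilon\,\vartheta_d(i+t)L_{\mathcal V_m}(i+t).
$$
Here $\varepsilon$ is an invertible power series, symmetric in the pairs $(\nu_j,t_j)$, $j\le m$. It acts on $M[[t]]$ as a unit of $\mathbb C[[t]]$.

We now compare $P$ and $P'$. Each $T'_j$ commutes past functions and idempotents as $s_j$ does. Telescoping gives
$$
P'-P=\sum_{j=1}^m\Big(\sum_{\nu_j=\nu_{m+1}}e(\nu)\Big)(t_j-t)^{-1}\,T_{j-1}\cdots T_1\,\kappa\;T'_m\cdots T'_{j+1}.
$$
Multiply on the left by $\Pi=\prod_{l\le m}(t_l-t)$. In the $j$-th summand, the factor with $l=j$ cancels the displayed denominator. The factors with $l>j$ commute with $T_{j-1}\cdots T_1\kappa$ and clear the denominators of $T'_m\cdots T'_{j+1}$. Hence $\Pi(P'-P)$ has image in $H_m\kappa\mathcal V_{m+1}$, which vanishes after tensoring with $M$.

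Since $\Pi$ acts on $M[[t]]$ as $(-t)^m$, the map induced by $P$ is $L_W(i+t)$ times a unit. This proves the formula, and shows that $L_W$ is holomorphic at every $i\in I$. As $W$ is quasi-periodic and has no poles outside $I+\Lambda$, it is regular. ∎

### 4.4 Frozen coordinates

Let $h$ be the $u$-th matrix of $N$, and let $i<j$. By (4), $h_{ij}$ is the class of the one-dimensional module with word $(u+i,\dots,u+j-1)$. The reversed word gives $(-1)^{j-i}(h^{-1})_{ij}$. All $t_l$ and $T_l$ act by zero on these modules. The definitions in Section 2.4 thus give
$$
\mathcal F(h_{ij})=[S^{j-i}_{u+i}],\qquad\mathcal F\big((-1)^{j-i}(h^{-1})_{ij}\big)=[\textstyle\bigwedge^{j-i}_{u+i}].\tag{4.2}
$$

**Lemma 4.3.** *We have $W_{p_{u,j}}\cong J_{g,f}$ for some $g\in G$ and some entire function $f$ whose zeros are simple and form the set $u+j+\Lambda$.*

*Proof.* For $j<n$, the function $p_{u,j}$ is the minor of $h$ with rows $j+1,\dots,n$ and columns $j+k+1,\dots,r$. By (4.2) and Lemma 2.2, its image under $\mathcal F$ is a triangular determinant with diagonal entries of the form $[S^k_v]$.

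For $j\ge n$, Jacobi's identity expresses $p_{u,j}$, up to sign, as the minor of $h^{-1}$ with rows $1,\dots,j-n$ and columns $n+1,\dots,j$. Its image is triangular with diagonal entries $\pm[\bigwedge^n_v]$.

In both cases $W_{p_{u,j}}\cong J_{g,f}$ lies in $\mathcal J$. By Lemma 4.2, $f$ is entire with periodic divisor. By (4.1), the function $f(z)\cdots f(z+n-1)$ has exactly $n$ zeros modulo $\Lambda$, namely $u+j,\dots,u+j-n+1$. The claim follows. ∎

**Proposition 4.4.** *The map $\Phi$ is injective on each $B_d$. Thus the $W_b$, $b\in\mathbf B_d$, are simple and pairwise non-isomorphic.*

*Proof.* By Proposition 4.1, the kernel is spanned by the $b$ with $W_b=0$ and the differences $b-b'$ with $W_b\cong W_{b'}$. By Lemma 4.2, $\Phi(f_ib)$ depends only on the isomorphism class of $W_b$, and vanishes if $W_b=0$. So the kernel is stable under all $f_i$.

If the kernel were nonzero, it would contain the lowest weight vector $\prod_up_{u,r}^{d_u}$ of the irreducible module $B_d$. By Lemma 4.3, this vector has invertible image. ∎

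## 5 Classification and characters

### 5.1 Simple objects

We return to the full set $U$. Now $B$ is the tensor product over $U$ in which almost all factors of an element equal $1$. Let $\mathcal P\subset B$ be the subalgebra generated by the frozen coordinates. By Lemma 4.3, $\Phi$ maps it to $\mathbb C[\mathcal J]$. Let $\mathbf B^\circ$ be the set of elements of $\mathbf B$ divisible by no frozen coordinate.

**Theorem 5.1.** *Let $r>n\ge2$ and $\operatorname{Im}\tau>0$.*

*(i) The map $(J,b)\mapsto J\otimes W_b$ is a bijection from $\mathcal J\times\mathbf B^\circ$ onto the set of isomorphism classes of simple objects of $\mathcal M$.*

*(ii) The map $\Phi$ induces a ring isomorphism $\mathbb C[\mathcal J]\otimes_{\mathcal P}B\to K(\mathcal M)\otimes\mathbb C$.*

*In particular $K(\mathcal M)$ is commutative, and the composition multiplicities of $W_b\otimes W_{b'}$ are the structure constants of the dual canonical basis.*

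*Proof.* Let $p$ be frozen and $b\in\mathbf B$. By (4) and (5), $pb$ is a sum of elements of some $\mathbf B_d$. Its image $[W_p\otimes W_b]$ is a simple class. By Proposition 4.4 the sum has one term, so $pb\in\mathbf B$. Consequently $p\mathbf B=\mathbf B\cap pB$.

The ring $\mathbb C[\mathrm{Gr}(n,r)]$ is factorial, so the frozen coordinates are pairwise non-associated primes of $B$. Hence every element of $\mathbf B$ is uniquely the product of a frozen monomial and an element of $\mathbf B^\circ$. Thus $\mathbf B^\circ$ is a basis of $B$ over $\mathcal P$. Since $\mathcal J$ commutes with the image of $\Phi$, part (ii) follows from (i).

*Surjectivity.* The simple classes $[J\otimes W_b]$ span a subring $K'$. Let $i=u+j\in I$ and $p=p_{u,j}$. Lemmas 4.2 and 4.3 give $\Phi(f_ip)=[W_p\otimes V_i]$, so $[V_i]\in K'$. As $K'$ is spanned by simple classes, it contains the class of every composition factor of $J\otimes V_{i_1}\otimes\dots\otimes V_{i_m}$. By Theorem 3.3 these are all the simple objects.

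*Injectivity.* Suppose that $J\otimes W_b\cong W_{b'}$ with $b,b'\in\mathbf B^\circ$ and $J=J_{g,f}$. The objects $W_b$, $W_{b'}$ and $J_{g,1}$ are quasi-periodic, so the divisor of $f$ is $\Lambda$-periodic. By Lemma 4.3 there are frozen monomials $p,p'$ such that
$$
J'=J\otimes W_p^{-1}\otimes W_{p'}=J_{g',f'}
$$
has $f'$ without zeros or poles. Then $J'\otimes W_{pb}\cong W_{p'b'}$, and the determinants of $W_{pb}$ and $W_{p'b'}$ have the same divisor.

By (4.1), $pb$ and $p'b'$ have the same $d$ and the same multiset $\{\nu_1,\dots,\nu_m\}$. So the two objects have equal multipliers and equal determinants, and both are supported on pairs $(a,c)$ with $|c|-|a|=m$. It follows that
$$
f'(z+r)=f'(z),\qquad f'(z+r\tau)=q^{s(g')}f'(z),\qquad|g'a|=|a|,\qquad D_{J'}=1.
$$
By Liouville's theorem, $f'$ is constant and $s(g')=0$. Then $g'$ is a power of $\omega$, and $|g'a|=|a|$ forces $g'=1$. Finally $(f')^n=D_{J'}=1$, so $J'\cong\mathbf 1$. Proposition 4.4 gives $pb=p'b'$. Therefore $p=p'$, $b=b'$ and $J\cong\mathbf 1$. ∎

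### 5.2 Characters

Characters act on functions on $A$ by $(\operatorname{ch}_W\psi)(a)=\sum_c\dim W_{ac}\,\psi(c)$. Fix a root $q^{1/n}$. For $\lambda\in A$ put
$$
\psi_\lambda(a)=q^{-|a||\lambda|/n}\det(q^{\lambda_ia_j}),\qquad x_\lambda=\big(q^{\lambda_i-|\lambda|/n}\big)_{i=1}^n.
$$
Felder and Ren [6, Theorem 4.4] proved that the character of $\bigwedge^m$, as given by Lemma 2.2, acts on $\psi_\lambda$ by the elementary symmetric polynomial $e_m(x_\lambda)$.

For $K=\{j_1<\dots<j_n\}$ let $\mu(K)$ be the partition $(j_n-n,\dots,j_1-1)$. We write $s_\mu$ for the Schur polynomial.

**Theorem 5.2.** *Each $\psi_\lambda$ is an eigenvector of the character of every object of $\mathcal M$. For $g=\delta^l(\omega\delta^{-1})^m$ and $b\in\mathbf B$,*
$$
\operatorname{ch}_{J_{g,f}\otimes W_b}\psi_\lambda=s_{(k)}(x_\lambda)^m\;b\big|_{p_{u,K}=s_{\mu(K)}(x_\lambda)}\;\psi_\lambda .
$$

*Proof.* The entries of the matrices $h^{-1}$ generate $\mathbb C[N]$. By (4.2) and the theorem just quoted, $\psi_\lambda$ is an eigenvector of every $\operatorname{ch}_{\mathcal F(M)}$. The eigenvalue is the value of $[M]$ at the point where every $h^{-1}$ equals $\big((-1)^{j-i}e_{j-i}(x_\lambda)\big)$.

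At this point $h_{ij}=s_{(j-i)}(x_\lambda)$, and the Jacobi–Trudi formula gives $p_{u,K}=s_{\mu(K)}(x_\lambda)$. The characters of $J_{\delta,f}$ and $J_{\omega\delta^{-1},f}$ are those of $\bigwedge^n$ and $S^k$. Their eigenvalues are $e_n(x_\lambda)=1$ and $s_{(k)}(x_\lambda)$. By Theorem 5.1 this covers all simple objects, and characters are additive. ∎

By the Verlinde formula, see [19], the $\psi_\lambda$ form a basis in which the fusion matrices of $\mathfrak{sl}_n$ at level $k$ are diagonal, with eigenvalues $s_\mu(x_\lambda)$. We obtain the following.

**Corollary 5.3.** *As operators on functions on $A$, the characters of the objects of $\mathcal M$ span the Verlinde algebra of $\mathfrak{sl}_n$ at level $r-n$. The character of $W_{p_{u,K}}$ is the fusion matrix of $\mu(K)$.*

### 5.3 Cluster monomials

The ring $\mathbb C[\mathrm{Gr}(n,r)]$ is a cluster algebra [23], and its cluster monomials belong to the dual canonical basis [8, 16]. By Theorem 5.1, any tensor product of the objects attached to the variables of one cluster is simple.

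**Example 5.4.** Let $n=2$, the case of Andrews, Baxter and Forrester. Plücker coordinates are the sides and diagonals of an $r$-gon, and the sides are frozen. The cluster monomials are the products of pairwise non-crossing chords. They form a basis, which is therefore the dual canonical basis.

Since $\bigwedge^m=0$ for $2<m<r$, the identity $hh^{-1}=1$ shows that $\mathcal F(p_{u,\{i,j\}})$ and $\mathcal F(p_{u,\{i,i+1\}}h_{i+1,j})$ obey the same three-term recursion in $j\geq i+2$. They agree for $j=i$ and $j=i+1$. So the chord $\{i,j\}$ corresponds, up to $\mathcal J$, to $S^{j-i-1}_{u+i+1}$.

Hence every simple object is of the form
$$
J\otimes\bigotimes_l S^{\,j_l-i_l-1}_{u_l+i_l+1},\qquad J\in\mathcal J,\quad u_l\in U,
$$
where the $\{i_l<j_l\}$ are diagonals of the $r$-gon, and diagonals with the same $u_l$ do not cross. Every such product is simple, and the expression is unique up to the order of the factors.

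## A Exterior and symmetric powers

Let $a,b\in\mathcal A$ with $a_i\le b_i$ for all $i$. Record the move of the $i$-th particle from $x$ to $x+1$, where $a_i\le x<b_i$, as the box $(i,i+x)$ of the cylinder $\mathbb Z^2/\mathbb Z(n,-k)$. The paths from $a$ to $b$ are the orderings of these boxes in which each box precedes its neighbours at offsets $(0,1)$ and $(1,0)$.

The function $(i,j)\mapsto ki+nj$ increases along both offsets. So the paths are the linear extensions of a finite poset, and any two are related by exchanges of consecutive incomparable boxes.

*Proof of Lemma 2.2.* By (2.1), the defining relations are
$$
\textstyle\bigwedge^m\colon\quad e_{x,x+1}=0,\quad e_{xy}=-e_{yx};
$$
$$
S^m\colon\quad e_{x,x-1}=0,\quad[x-y+1]e_{xy}=[x-y-1]e_{yx},
$$
where $x-y\neq\pm1$ in the second relation of each line. Thus any one path spans a given component.

For $m<r$, neighbouring boxes form a covering pair of the poset. Indeed, the offset $(1,0)$ has no other nonnegative representative modulo $(n,-k)$. The offset $(0,1)$ has one only if $k=1$, and the corresponding chain has $r$ boxes. A covering pair is consecutive in some linear extension.

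If a particle moves twice, there are neighbours at offset $(0,1)$. Some path then contains $e_{x,x+1}$, so $(\bigwedge^m)_{ab}=0$. Otherwise, the sign of the order in which the particles move is a nonzero functional on $(\bigwedge^m)_{ab}$.

If $b_i\ge a_{i-1}$ for some $i$, there are neighbours at offset $(1,0)$. Some path then contains $e_{x,x-1}$, so $(S^m)_{ab}=0$. Otherwise, the residues $x_1,\dots,x_m$ of any path are distinct, and $x$ precedes $x+1$ whenever both occur. The functional
$$
(x_1,\dots,x_m)\mapsto\prod_{j<l}\frac{[x_j-x_l-1]}{[x_j-x_l]}
$$
is then defined and nonzero on every path, and it vanishes on the relations. ∎

## References

1. G. E. Andrews, R. J. Baxter, P. J. Forrester, Eight-vertex SOS model and generalized Rogers–Ramanujan-type identities, *J. Stat. Phys.* 35 (1984).
2. J. Anić, G. Felder, Restricted quantum groups as graded Hopf algebras, arXiv:2605.15909.
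3. V. Bazhanov, N. Reshetikhin, Restricted solid-on-solid models connected with simply laced algebras and conformal field theory, *J. Phys. A* 23 (1990).
4. J. Brundan, A. Kleshchev, Representations of shifted Yangians and finite $W$-algebras, *Mem. Amer. Math. Soc.* 196 (2008).
5. W. Chang, B. Duan, C. Fraser, J.-R. Li, Quantum affine algebras and Grassmannians, *Math. Z.* 296 (2020).
6. G. Felder, M. Ren, Quantum groups for restricted SOS models, *SIGMA* 17 (2021), 005.
7. S. Gautam, V. Toledano Laredo, Elliptic quantum groups and their finite-dimensional representations, arXiv:1707.06469.
8. C. Geiss, B. Leclerc, J. Schröer, Partial flag varieties and preprojective algebras, *Ann. Inst. Fourier* 58 (2008).
9. D. Hernandez, B. Leclerc, Cluster algebras and quantum affine algebras, *Duke Math. J.* 154 (2010).
10. R. Inoue, O. Iyama, A. Kuniba, T. Nakanishi, J. Suzuki, Periodicities of T-systems and Y-systems, *Nagoya Math. J.* 197 (2010).
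11. M. Jimbo, A. Kuniba, T. Miwa, M. Okado, The $A_n^{(1)}$ face models, *Comm. Math. Phys.* 119 (1988).
12. M. Jimbo, T. Miwa, M. Okado, Solvable lattice models related to the vector representation of classical simple Lie algebras, *Comm. Math. Phys.* 116 (1988).
13. S.-J. Kang, M. Kashiwara, Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras, *Invent. Math.* 190 (2012).
14. S.-J. Kang, M. Kashiwara, M. Kim, Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras, *Invent. Math.* 211 (2018).
15. S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, Simplicity of heads and socles of tensor products, *Compos. Math.* 151 (2015).
16. S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, Monoidal categorification of cluster algebras, *J. Amer. Math. Soc.* 31 (2018).
17. M. Khovanov, A. Lauda, A diagrammatic approach to categorification of quantum groups I, *Represent. Theory* 13 (2009).
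18. H. Konno, K. Motegi, Gelfand–Tsetlin bases for elliptic quantum groups, arXiv:2408.09712.
19. C. Korff, C. Stroppel, The $\widehat{\mathfrak{sl}}(n)_k$-WZNW fusion ring: a combinatorial construction and a realisation as quotient of quantum cohomology, *Adv. Math.* 225 (2010).
20. A. Lauda, M. Vazirani, Crystals from categorified quantum groups, *Adv. Math.* 228 (2011).
21. P. J. McNamara, Finite dimensional representations of Khovanov–Lauda–Rouquier algebras I: finite type, *J. Reine Angew. Math.* 707 (2015).
22. R. Rouquier, Quiver Hecke algebras and 2-Lie algebras, *Algebra Colloq.* 19 (2012).
23. J. Scott, Grassmannians and cluster algebras, *Proc. London Math. Soc.* 92 (2006).
24. M. Varagnolo, E. Vasserot, Canonical bases and KLR-algebras, *J. Reine Angew. Math.* 659 (2011).
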